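\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\tsp}{\textup{tsp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\out}{\mathcal{O}}

\title{TSP walks in regular graphs with few short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for $d\ge3$, every connected $d$-regular graph with $n$ vertices and girth at least $g$ has a TSP walk of length at most $(1+O(d^{-cg}))n$, where $c>0$ is an absolute constant. Only the value of $c$ can be improved. For cubic graphs we obtain $(1+O(2^{-g/70}))n$, whereas 2-factors give $(1+\frac2g)n$. The bound follows from a theorem on all regular graphs: the relative excess of a shortest TSP walk is at most a constant times a fixed power of the density of short cycles. We also give a randomized polynomial-time algorithm that finds such a walk.
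\end{abstract}

\section{Introduction}

A \emph{TSP walk} in a connected graph $G$ is a closed walk that visits every vertex. We write $\tsp(G)$ for the least length of such a walk. Finding a shortest one is the \emph{graphic} case of the metric Travelling Salesperson Problem. For general metrics, the ratio $\frac32$ of Christofides \cite{C} and Serdyukov \cite{Se} was first beaten by Karlin, Klein, and Oveis Gharan \cite{KKO}. For the graphic case, Seb\H{o} and Vygen \cite{SV} reached $\frac75$, which Gupta, Sohrabi, and Tun\c{c}el \cite{GST} recently lowered to $\frac75-\frac3{320}$.

In a regular graph on $n$ vertices, one can compare $\tsp(G)$ with $n$ directly. For simple 2-connected cubic graphs, the bound $\frac43n$ \cite{BSSS,MS} was reduced in several steps to $\frac97n$ by Dvo\v r\'ak, Kr\'al', and Mohar \cite{DKM}. Wigal, Yoo, and Yu \cite{WYY} then proved the asymptotically tight bound $\frac54n$. The study of large degrees $d$ was begun by Vishnoi \cite{V}. Feige, Ravi, and Singh \cite{FRS} proved $\tsp(G)\le(1+O(d^{-1/2}))n$, and Christoph et al.\ \cite{CDGHMM} obtained $(1+O(1/d))n$, which has the right order.

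In both settings the extremal graphs are full of short cycles. It is natural to ask how much of the excess over $n$ is due to these cycles. Suppose that $G$ has girth $g$ and has a 2-factor, as it does when $d$ is even or when $G$ is cubic and 2-connected. The 2-factor has at most $n/g$ cycles, and joining them by doubled edges gives $\tsp(G)\le(1+\frac2g)n$. We are not aware of an earlier bound that decays faster than polynomially in $g$. We show that the true decay is exponential.

Let $N_k(G)$ be the number of cycles of length $k$ in $G$. The \emph{cycle density} of a $d$-regular graph $G$ on $n$ vertices is
\[
\eta(G)=\max_{k\ge3}\frac{N_k(G)}{n\,d^{\,k}}.
\]

\begin{theorem}\label{thm:walk}
There are absolute constants $C,c>0$ such that every connected $d$-regular graph $G$ on $n$ vertices with $d\ge3$ satisfies
\[
\tsp(G)\le\big(1+C\,\eta(G)^c\big)n.
\]
If $G$ is cubic and has girth at least $g$, then $\tsp(G)\le(1+C\,2^{-g/70})n$. Moreover, a randomized polynomial-time algorithm finds a TSP walk whose expected length satisfies these bounds.
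\end{theorem}

Suppose that $G$ has girth at least $g\ge3$, and let $r=\lfloor\frac{g-1}2\rfloor\ge\frac g4$. Two vertices are joined by at most one path of length $r$. So a $k$-cycle is determined by a starting vertex and its first $k-r$ steps, and
\begin{equation}\label{eq:eta}
\eta(G)\le d^{-r}\le d^{-g/4}.
\end{equation}
Together with the examples in Section~\ref{sec:ex}, this determines the worst case for every degree and every girth, up to the constant in the exponent.

\begin{cor}\label{cor:girth}
For $d,g\ge3$, let $\sigma(d,g)$ be the supremum of $\tsp(G)/n(G)-1$ over all connected $d$-regular graphs $G$ of girth at least $g$. Then
\[
\tfrac19\,d^{-g}\le\sigma(d,g)\le C\,d^{-cg/4}.
\]
\end{cor}

For example, cubic graphs of girth $\Omega(\log n)$ have TSP walks of length $n+O(n^{1-a})$ for some $a>0$, in place of $n+O(n/\log n)$. These results concern graphs with few short cycles, and our constants are poor. They do not improve the ratio $\frac54$ on all cubic graphs, and they do not settle any case of the weighted $\frac43$-integrality gap conjecture. For small girth, the bounds of \cite{WYY,CDGHMM} are stronger.

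The proof uses several known devices. Halving a graph by colouring trails alternately is classical (see \cite{Ga}). Breaking the trails into short pieces is a technique from distributed computing \cite{HKP}. Pairings of the edges at each vertex are used in counting Eulerian orientations \cite{Sc}, and comparison with a tree is standard for algorithms on graphs of large girth \cite{LW}. The passage from path partitions to TSP walks follows \cite{FRS}. The main difficulty is that we must control cycles whose length is exponential in the girth, so no argument inside a ball of radius $g/2$ suffices. We build a random subgraph whose components can be traced by exploring only a few long random walks. These walks go far beyond such a ball, but they are unlikely to meet.

Section~\ref{sec:paths} contains two lemmas and our technical result, Theorem~\ref{thm:main}. Its two parts are proved in Sections~\ref{sec:cubic} and~\ref{sec:reduce}. Section~\ref{sec:ex} gives the lower bound, and Section~\ref{sec:algo} completes the proof of Theorem~\ref{thm:walk}.

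We close with notation. Graphs are simple, and $n(G)$ is the number of vertices of $G$. A graph is \emph{subcubic} if its maximum degree is at most 3. Logarithms have base 2, and all constants hidden by $O(\cdot)$ are absolute.

\section{Path partitions}\label{sec:paths}

A \emph{path partition} of a graph is a spanning subgraph whose components are paths, possibly single vertices. We shall delete edges as we go, so we need to measure the distance from regularity. If $H$ has $n$ vertices and maximum degree at most $D$, its \emph{deficiency} is
\[
\delta_D(H)=1-\frac{2|E(H)|}{Dn}.
\]

\begin{lemma}\label{lem:close}
Let $G$ be a connected graph on $n$ vertices with a path partition into $k$ paths. Let $r\ge0$ be an integer, and let $H$ be a spanning subcubic subgraph of $G$ of girth greater than $2r$. Then we can find in polynomial time a TSP walk of length at most
\[
n+(8r+2)\big(k+2^{-r}n+6\cdot2^r\delta_3(H)\,n\big).
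\]
\end{lemma}

\begin{proof}
Call a vertex \emph{full} if every vertex at distance less than $r$ from it in $H$ has degree 3 in $H$. At most $3\delta_3(H)n$ vertices have smaller degree, so at most $2^{r+1}\cdot3\delta_3(H)n$ vertices are not full. The ball of radius $r$ around a full vertex has at least $2^r$ vertices.

Let $X$ be a maximal set of vertices at pairwise distance greater than $2r$ in $G$. The balls of radius $r$ around them are disjoint, so $|X|\le2^{-r}n+6\cdot2^r\delta_3(H)n$. Every vertex is within distance $2r$ of $X$. Since $G$ is connected, the pairs of $X$ at distance at most $4r+1$ form a connected graph on $X$. Hence $G$ has a tree $S$ that contains $X$ and all ends of the $k$ paths, with $|E(S)|\le(4r+1)|X|+4rk$.

Choose $J\subseteq E(S)$ with the same odd-degree vertices as the path partition. Add to the path partition one copy of each edge of $J$ and two copies of each edge of $E(S)\setminus J$. The result is a connected spanning Eulerian multigraph with at most $n+2|E(S)|$ edges.
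\end{proof}

\begin{lemma}\label{lem:match}
Let $H$ be a graph on $n$ vertices with maximum degree at most $D\ge3$ and girth at least $g\ge3$. Put $\delta=\delta_D(H)$ and $\mu=(D-1)^{-g/8}$. Then
\begin{enumerate}[label=\textup{(\roman*)}]
\item a maximum matching of $H$ misses at most $(\delta+\mu)n$ vertices, and
\item $H$ has a spanning subgraph $H'$ of maximum degree at most $D-1$ with $\delta_{D-1}(H')\le2\delta+\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a nonempty subgraph $K$ of $H$, let $b(K)=D\,n(K)-2|E(K)|$. We claim that $b(K)<D$ implies $n(K)\ge1/\mu$. If $n(K)\le D$, then $b(K)\ge n(K)(D+1-n(K))\ge D$. So $n(K)>D$, while at most $D-1$ vertices have degree less than $D$ in $K$. Choose a vertex $v$ of degree $D$ in $K$, and let $r=\lfloor\frac{g-1}2\rfloor$. The paths of length at most $r$ from $v$ form a tree with $D$ branches. In one branch, every vertex has degree $D$ in $K$, so that branch has at least $(D-1)^{r-1}$ vertices. Thus $n(K)\ge(D-1)^{\max\{1,r-1\}}\ge(D-1)^{r/2}\ge1/\mu$.

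For any $S\subseteq V(H)$, the values $b(K)$ of the components $K$ of $H-S$ sum to at most $D|S|+\delta Dn$. By the claim, $H-S$ has at most $|S|+\delta n+\mu n$ components. The Tutte--Berge formula (see \cite{LP}) now gives (i).

For (ii), let a maximum matching miss $u$ vertices. Delete the matching, and then delete an edge at each vertex that still has degree $D$. At most $\frac{n+u}2$ edges are lost, so $(D-1)\delta_{D-1}(H')\le D\delta+u/n\le(D+1)\delta+\mu$.
\end{proof}

Theorem~\ref{thm:walk} will follow from Lemma~\ref{lem:close} and the next result.

\begin{theorem}\label{thm:main}
The following random objects can be sampled in polynomial time.
\begin{enumerate}[label=\textbf{\textup{(T\arabic*)}}]
\item\label{T1} For a subcubic graph $H$ on $n$ vertices of girth at least $g$: a path partition whose expected number of paths is $O(\delta_3(H)+2^{-g/68})\,n$.
\item\label{T2} For a $d$-regular graph $G$ with $d\ge3$, and $\kappa=\lfloor\frac1{85}\log\frac1{\eta(G)}\rfloor$: a spanning subcubic subgraph $H$ of girth at least $\kappa$ with $\E\,\delta_3(H)=O(2^{-\kappa/8})$.
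\end{enumerate}
\end{theorem}

Both parts use the following language. We give every vertex of a graph the same even number of \emph{ports}, and we attach each edge to one port at each of its ends, using no port twice. A port with no edge is \emph{loose}; in particular, deleting an edge makes its two ports loose. A \emph{pairing} at a vertex is a partition of its ports into pairs. Given a pairing at every vertex, join two ports if they are paired or belong to the same edge. The components of the resulting graph are the \emph{trails}. A trail is either \emph{open}, meaning a path between two loose ports, or \emph{closed}, meaning a cycle.

\section{Random trails in subcubic graphs}\label{sec:cubic}

In this section we prove \ref{T1}. We may assume $g\ge10$, since otherwise $n$ trivial paths suffice. Let $M$ be a maximum matching of $H$, and let $u$ be the number of vertices it misses. Delete these vertices and contract $M$. The resulting graph $\Gamma$ has girth at least $g/2$, and we call its vertices \emph{nodes}.

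Each node is an edge of $M$, and the two ends of this edge are its \emph{sides}. Give each side two ports, and attach every edge of $\Gamma$ to the sides where it ends. There are at most $3\delta_3(H)n+3u$ loose ports. A node has three pairings: the \emph{side pairing}, in which each side forms a pair, and two \emph{crossing pairings}.

Let $\eps=(3/4)^{g/28}$. We define pairings $\sigma_1,\sigma_2,\sigma_3$ at every node, and we call the trails of $\sigma_i$ the \emph{$i$-trails}. All random choices below are independent.

\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item Delete each edge of $\Gamma$ with probability $\eps$. At each node, let $\sigma_1$ be a uniformly random crossing pairing. Give each 1-trail a uniformly random bit $\alpha$, and copy this bit to all its ports.
\item At each node, let $\sigma_2=\sigma_1$ if the two pairs of $\sigma_1$ have different bits $\alpha$, and let $\sigma_2$ be the side pairing otherwise. Delete one edge from every closed 2-trail. Now give each port a bit $\beta$. The two ports of an edge, and the two ports of a crossing pair of $\sigma_2$, must get equal bits. The two ports of a side pair of $\sigma_2$ must get different bits. Each 2-trail has two such assignments, and we choose one uniformly.
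\item Call a port \emph{red} if $\alpha=\beta=1$. By Step 2, a node has either no red port or exactly one on each side. In the first case let $\sigma_3$ be the side pairing. In the second case let $\sigma_3$ be the crossing pairing in which the red ports form a pair.
\end{enumerate}

The two ports of a remaining edge have the same bits. So in each 3-trail, either all ports are red or none is. A non-red pair of $\sigma_3$ represents one vertex of $H$ if it is a side pair, and it represents an edge of $M$ with its two ends if it is crossing. Every vertex covered by $M$ is represented exactly once. Hence the non-red 3-trails partition these vertices into paths and cycles of $H$. Removing an edge from each cycle and adding the $u$ missed vertices gives a path partition of $H$.

Call a node \emph{unsafe} if it lies on a closed 2-trail before the deletions in Step 2, or on a closed 3-trail. We shall prove the following.

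\begin{prop}\label{prop:safe}
Each node is unsafe with probability $O(g^3\eps)$.
\end{prop}

This implies \ref{T1}. Indeed, a node lies on at most two trails of each kind, so the expected number of closed 2-trails and 3-trails is $O(g^3\eps n)$. The number of open 3-trails is half the final number of loose ports. The expected number of paths is therefore $O(u+\delta_3(H)n+g^3\eps n)$. Now use Lemma~\ref{lem:match}(i) and $\frac1{28}\log\frac43>\frac1{68}$.

\medskip
Fix a node $x$. Let $T$ be the universal covering tree of the component of $\Gamma$ containing $x$, taken before any deletion and rooted at a lift of $x$. Let $\pi:T\to\Gamma$ be the covering map. Ports and sides lift to $T$. Distinct nodes of $T$ with the same image are at distance at least $g/2$.

We carry out Steps 1--3 on $T$ with its own independent random choices. No trail in $T$ is closed, and every trail has a unique node nearest to the root. We make the random choice for each trail at that node, so the outcome can be generated from the root downwards.

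Let $T_y$ be the subtree of $y$ and its descendants. Let $\out(y)$ consist of the pairings and bits at all nodes outside $T_y$, together with the status (deleted or not) of all edges with an end outside $T_y$. Suppose that the edge from $y$ to its parent survives, and call its port at $y$ the \emph{entry port}. Then $\out(y)$ determines the bits of the entry port. Given $\out(y)$, we choose $\sigma_1$ at $y$ uniformly, then $\alpha$ uniformly on the pair of $\sigma_1$ that avoids the entry port, and then $\beta$ uniformly on the pair of $\sigma_2$ that avoids the entry port. The edges from $y$ to its children are deleted independently of all this.

\begin{lemma}\label{lem:turn}
Suppose that the edge from $y$ to its parent survives, and condition on $\out(y)$. For each $i\in\{1,2,3\}$ and each other port $p$ of $y$, the probability that $\sigma_i$ pairs the entry port with $p$ is at most $\frac34$.
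\end{lemma}

\begin{proof}
If $p$ is on the side opposite the entry port, then the probability is at most $\frac12$, by the symmetry between the two ports of that side. It remains to bound the probability that $\sigma_i$ is the side pairing. This is $0$ for $i=1$ and $\frac12$ for $i=2$. For $i=3$, note that with probability $\frac12$ the pair of $\sigma_1$ avoiding the entry port has $\alpha=1$. If the entry port also has $\alpha=1$, then $y$ has a red port. If it has $\alpha=0$, then that pair is red with conditional probability $\frac12$. So $\sigma_3$ is crossing with probability at least $\frac14$.
\end{proof}

An \emph{$i$-run} is a path in $T$, possibly trivial, that leads away from the root, has only surviving edges, and uses a pair of $\sigma_i$ at each internal node. Let $R$ be the set of nodes $y$ such that the path from the root to $y$ consists of a 3-run, a 2-run, a 1-run, and at most one further edge, in this order. The set $R$ is closed under taking ancestors, and the event $y\in R$ is determined by $\out(y)$.

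\begin{lemma}\label{lem:size}
$\E|R|^2=O(\eps^{-6})$. In particular, $R$ is almost surely finite.
\end{lemma}

\begin{proof}
Let $S_i(y)$ count the nodes of $T_y$ that can be reached from $y$ by an $i$-run, an $(i-1)$-run, and so on down to a 1-run, followed by at most one edge. Let $s_i$ be the supremum of $\E[S_i(y)^2\mid\out(y)]^{1/2}$ over all $y$ and all values of $\out(y)$. Then $s_0\le5$.

There are at most four choices for the first edge of an $i$-run from $y$, and this edge determines how the run continues. For a fixed first edge, the run reaches a $t$-th node $y_t$ with probability at most $(1-\eps)^t$. The event $y_t=z$ is determined by $\out(z)$. So the variable that equals $S_{i-1}(y_t)$ if $y_t$ exists, and 0 otherwise, has conditional $L^2$ norm at most $(1-\eps)^{t/2}s_{i-1}$. By Minkowski's inequality,
\[
s_i\le\Big(1+4\sum_{t\ge1}(1-\eps)^{t/2}\Big)s_{i-1}\le\frac9\eps\,s_{i-1}.
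\]
Hence $\E|R|^2\le s_3^2\le25(9/\eps)^6$.
\end{proof}

\begin{lemma}\label{lem:couple}
The probability that $x$ is unsafe is at most the probability that $\pi$ is not injective on $R$.
\end{lemma}

\begin{proof}
Consider the following test, which reveals random choices only as it needs them.
\begin{itemize}
\item To follow a 1-trail, reveal $\sigma_1$ and the Step 1 deletions along it.
\item To find $\sigma_2$ at a node, follow both 1-trails through the node to their ends, and then reveal their bits $\alpha$. This allows us to follow 2-trails.
\item To find $\sigma_3$ at a node, follow both 2-trails through the node to their ends, and then reveal their bits $\beta$. This allows us to follow 3-trails.
\end{itemize}
The test follows both 3-trails through the starting node to their ends. It fails if it meets a closed trail of any kind. If the test started at $x$ in $\Gamma$ does not fail, then no edge that it traverses is deleted in Step 2, and $x$ is safe.

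Now run the test in $T$ from the root. If $y$ lies on an $i$-trail through $z$, then the path from the root to $y$ is an initial part of the path from the root to $z$, followed by an $i$-run. So all nodes visited by the test, and all their neighbours, lie in $R$. By Lemma~\ref{lem:size}, the test ends almost surely, and it cannot fail in a tree.

Consider a transcript of the test in $T$ for which $\pi$ is injective on the visited nodes and their neighbours. The nodes, edges, and completed trails whose choices were revealed then have distinct images in $\Gamma$. So the image is a transcript of the test in $\Gamma$ that does not fail. It has the same probability, since both probabilities are the same product of factors $\eps$, $1-\eps$, and $\frac12$. Distinct transcripts have distinct images, and summing over them proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:safe}]
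Let $r=\lfloor\frac{g-1}4\rfloor$, so $2r<g/2$. Let $z$ be a node of $T$ other than the root, and let $b$ be a descendant of $z$ at distance $r$. We first show that
\begin{equation}\label{eq:decay}
\PP\big(b\in R\mid\out(z)\big)\le q\cdot\mathbf 1[z\in R],\qquad\text{where }q=(r+2)^3(3/4)^{r-3}.
\end{equation}
Let $z=y_0,y_1,\dots,y_r=b$ be the path from $z$ to $b$. If $b\in R$, then $z\in R$, and the path from the root to $b$ splits into the four parts that define $R$. There are at most $(r+2)^3$ ways to place the three junctions relative to $y_0,\dots,y_{r-1}$. Once they are placed, all but at most three of these nodes are internal to a run of a specified kind. At such a node $y_j$, the edge from the parent survives, and a specified $\sigma_i$ pairs the entry port with a specified port. This event is determined by $\out(y_{j+1})$. By Lemma~\ref{lem:turn}, it has probability at most $\frac34$ given $\out(y_j)$. This proves \eqref{eq:decay}.

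Suppose that $a,b\in R$ are distinct and $\pi(a)=\pi(b)$. Their distance exceeds $2r$, so we may assume that $b$ is at distance greater than $r$ from their lowest common ancestor. Let $z$ be the ancestor of $b$ at distance $r$. Then $a\notin T_z$, so the event $a\in R$ is determined by $\out(z)$. Moreover, $a$ and $z$ determine $b$, because two candidates for $b$ would have the same image and be at distance at most $2r$. By \eqref{eq:decay} and Lemma~\ref{lem:size},
\[
\PP(\pi\text{ is not injective on }R)\le q\sum_{a,z}\PP(a\in R,\ z\in R)=q\,\E|R|^2=O(q\,\eps^{-6}).
\]
Since $q=O(g^3(3/4)^{g/4})=O(g^3\eps^7)$, the proposition follows from Lemma~\ref{lem:couple}.
\end{proof}

\section{Reducing the degree}\label{sec:reduce}

We now prove \ref{T2}. We may assume that $\kappa$ exceeds any given constant, since otherwise the edgeless spanning subgraph suffices. In this section, let $\eps=2^{-\kappa}$ and
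\[
\gamma(D)=\begin{cases}\kappa&\text{if }D\le2^{80},\\ \max\{3,\lceil80\kappa/\log D\rceil\}&\text{if }D>2^{80}.\end{cases}
\]
Note that $\gamma(D)\le\kappa$. The next lemma halves the degree at a very small cost in deficiency. Each short cycle survives with almost the probability that it would have if edges were kept independently.

\begin{lemma}\label{lem:halve}
Let $D>2^{80}$ be even, and let $H$ have maximum degree at most $D$ and girth at least $\gamma(D)$. There is a random spanning subgraph $H'$ of maximum degree at most $D/2$ such that $\E\,\delta_{D/2}(H')\le\delta_D(H)+2\eps$, and every cycle $Q$ of $H$ of length $k\le\kappa$ satisfies
\[
\PP(Q\subseteq H')\le2^{-k}\exp\Big(\frac{7k\log D}{D}\Big)\big(1+4\kappa^2\eps^2\big).
\]
\end{lemma}

\begin{proof}
Give each vertex $D$ ports, and choose a uniformly random pairing at each vertex. Delete each edge with probability $\eps$, and then delete all edges on closed trails. Colour the ports with 0 and 1 so that paired ports differ and the two ports of each remaining edge agree. Each trail has two such colourings, and we choose one uniformly. All these choices are independent. Let $H'$ consist of the remaining edges of colour 1. It has maximum degree at most $D/2$.

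Write $\gamma=\gamma(D)$ and $\rho=\lceil\gamma/8\rceil$. Then $2\rho<\gamma$ and $(D-1)^\rho\ge D^{\gamma/16}\ge\eps^{-5}$.

Fix a port at a vertex $v_0$ and a set $W$ of vertices. Before closed trails are deleted, follow the trail from this port, beginning with its pair, and let $v_0,v_1,\dots$ be the vertices visited. Say that the port \emph{returns} if some vertex is repeated, or if $v_j\in W$ for some $j\ge\rho$. Until the first repetition, each step chooses uniformly among $D-1$ ports and stops with probability at least $\eps$. Suppose that a return first occurs at step $j$. Then $j\ge\rho$, and $v_j\in W\cup\{v_i:i<j-\rho\}$ by the girth assumption. Given the first $j-\rho$ steps, each possible $v_j$ is reached by at most one sequence of $\rho$ further steps. Hence
\begin{equation}\label{eq:return}
\PP(\text{return})\le\sum_{j\ge\rho}(1-\eps)^{j-\rho}\,(|W|+j-\rho)\,(D-1)^{-\rho}\le(|W|+1)\eps^3.
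\end{equation}
Taking $W=\emptyset$ shows that an edge lies on a closed trail with probability at most $\eps^3$. So each edge is in $H'$ with probability at least $\frac12(1-2\eps)$, which gives the bound on the deficiency.

Now fix $Q$. A \emph{link} is a part of a trail that starts with a pair at a port of $Q$, ends with a pair at a port of $Q$, and uses no edge of $Q$. If it has $t$ pairs, then it has $t-1$ edges. It is \emph{short} if $t\le\rho$, and \emph{long} otherwise. By \eqref{eq:return} with $W=V(Q)$, a long link exists with probability at most $2k(k+1)\eps^3\le2^{-k}\cdot4\kappa^2\eps^2$.

Let $Y$ be the number of short links in the chosen pairings, ignoring all deletions. Suppose that there is no long link and that no edge of $Q$ is deleted. Then the edges of $Q$ lie on at least $k-Y$ distinct open trails, so they all get colour 1 with probability at most $2^{Y-k}$. It remains to show that $\E\,2^Y\le\exp(7k\log D/D)$.

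We count the possible links with $t\le\rho$ pairs. Cover $V(Q)$ by at most $3k/\gamma$ subpaths of $Q$, each of length at most $\gamma/2$. Two vertices within distance $t-1$ of a given vertex $v$ are at distance at most $2t-2<\gamma/4$ from each other. If they lie on the same subpath, then the part of that subpath between them is their shortest path, since otherwise there is a cycle shorter than $\gamma$. So at most $2t-1$ vertices of each subpath are within distance $t-1$ of $v$. A link with $t$ pairs is determined by its first and last ports. As $k/\gamma\le\frac1{80}\log D$, the number of possible such links is at most
\[
2k\cdot\frac{3k}{\gamma}(2t-1)\cdot2\le t\,k\log D.
\]

Any $j$ prescribed disjoint pairs at one vertex are all chosen with probability
\[
\frac1{(D-1)(D-3)\cdots(D-2j+1)}\le\big((D-1)!!\big)^{-2j/D}\le(6/D)^j,
\]
where we used $(D-1)!!\ge(D/2)!\ge(D/6)^{D/2}$. Distinct links that occur together have no pair in common. Since $2^Y$ counts the sets of short links that occur,
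\[
\E\,2^Y\le\prod_{t\ge1}\big(1+(6/D)^t\big)^{tk\log D}\le\exp\Big(\frac{7k\log D}D\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \ref{T2}]
Write $\eta=\eta(G)$, so $\eta\le2^{-85\kappa}$. By \eqref{eq:eta} with $g=3$, we have $\eta\le1/d$, and hence $\log d=O(\kappa)$. We maintain a random spanning subgraph $H$ and a bound $D$ on its maximum degree such that
\begin{equation}\label{eq:inv}
\E\,N_k(H)\le2\eta n(3D)^k\qquad\text{for all }k\le\kappa.
\end{equation}
To \emph{clean} $H$, we repeatedly delete an edge from a cycle shorter than $\gamma(D)$ until none is left. If $3\le k<\gamma(D)$, then $D^k\le2^{80\kappa}$. So by \eqref{eq:inv}, the expected number of deleted edges is at most $2\kappa\,(3/32)^\kappa n\le\eps n$. Thus cleaning increases the expected deficiency by at most $\eps$.

Start with $H=G$ and $D=d$, and clean. Suppose that $d>2^{80}$. If $d$ is odd, apply Lemma~\ref{lem:match}(ii) once; here $\mu\le d^{-\gamma(d)/16}\le\eps$. The degree bound is now an even number $d'\in\{d-1,d\}$, and the expected deficiency is $O(\eps)$. By Petersen's theorem (see \cite{LP}), the edges of $H$ split into $d'/2$ subgraphs of maximum degree at most 2. Let $D$ be the largest power of two not exceeding $d'$, and keep the $D/2$ largest of these subgraphs. The deficiency does not increase, and $N_k(H)\le\eta n(2D)^k$ because $d\le2D$.

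While $D>2^{80}$, clean $H$, apply Lemma~\ref{lem:halve}, and replace $D$ by $D/2$. There are $O(\kappa)$ rounds. Over all rounds, the product of the factors $\exp(7\log D/D)$ is less than $\frac32$. The product of the factors $1+4\kappa^2\eps^2$ is less than 2, since $\kappa$ is large. So \eqref{eq:inv} holds throughout. When $D=2^{80}$, clean once more.

Whether or not $d>2^{80}$, we now have $3\le D\le2^{80}$, the girth of $H$ is at least $\kappa$, and $\E\,\delta_D(H)=O(\kappa\eps)$. Apply Lemma~\ref{lem:match}(ii) a further $D-3$ times. This is a bounded number of applications, each with $\mu\le2^{-\kappa/8}$. The result is a subcubic graph of expected deficiency $O(\kappa\eps+2^{-\kappa/8})=O(2^{-\kappa/8})$.
\end{proof}

\section{Extremal examples}\label{sec:ex}

The lower bound in Corollary~\ref{cor:girth} holds even for 2-connected graphs, the setting of \cite{WYY}.

\begin{prop}\label{prop:ex}
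For all $d,g\ge3$, there are infinitely many 2-connected $d$-regular graphs $G$ of girth at least $g$ with $\tsp(G)\ge\big(1+\frac19(d-1)^{-g}\big)n(G)$.
\end{prop}

\begin{proof}
Let $B$ be a smallest $d$-regular graph of girth $g$, and let $b=n(B)$. Erd\H{o}s and Sachs \cite{ES} proved that $b\le4\sum_{i=1}^{g-2}(d-1)^i\le2(d-1)^g$. Fu, Huang, and Rodger \cite{FHR} proved that $B$ is 2-connected. Fix an edge $uv$ of $B$.

Take any 2-connected $d$-regular graph on a set $X$ of $m$ vertices. Replace each of its edges $xy$ by a new copy of $B-uv$, together with the edges $xu$ and $vy$. The resulting graph $G$ is 2-connected and $d$-regular. Its girth is at least $g$, because $u$ and $v$ are at distance at least $g-1$ in $B-uv$. Also $n(G)\le\frac{dm}2(b+1)$.

The graph $G-X$ has $\frac{dm}2$ components, so a TSP walk makes at least $\frac{dm}2$ visits to $X$. Therefore
\[
\frac{\tsp(G)-n(G)}{n(G)}\ge\frac{dm/2-m}{(dm/2)(b+1)}\ge\frac1{3(b+1)}\ge\frac1{9(d-1)^g}.\qedhere
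\]
\end{proof}

\section{Algorithm}\label{sec:algo}

The constructions above use only maximum matchings, Petersen's decomposition, breadth-first search, and the tracing of trails. The covering tree appears only in the analysis. So they run in polynomial time once $\kappa$ is known. We do not need to compute $\eta(G)$. A graph of minimum degree at least 3 has a cycle of length $O(\log n)$, so $\kappa=O(\log^2n)$. We can therefore try every possible value of $\kappa$ and return the shortest walk found.

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
Sample $H$ by \ref{T2}, and then sample a path partition of $H$ by \ref{T1}. Its expected number of paths is $O(2^{-\kappa/68}n)$. Lemma~\ref{lem:close} with $r=\lfloor\kappa/16\rfloor$ gives a TSP walk of expected length
\[
n+O\big((\kappa+1)\,2^{-\kappa/68}\big)n=n+O\big(2^{-\kappa/70}\big)n=n+O\big(\eta(G)^{1/5950}\big)n.
\]

If $G$ is cubic and has girth at least $g$, take $H=G$, so that $\delta_3(H)=0$. Apply \ref{T1}, and then Lemma~\ref{lem:close} with $r=\lfloor\frac{g-1}2\rfloor$. The expected length is $n+O(g\,2^{-g/68})n=n+O(2^{-g/70})n$.
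\end{proof}

Corollary~\ref{cor:girth} follows from Theorem~\ref{thm:walk}, \eqref{eq:eta}, and Proposition~\ref{prop:ex}. Since $\tsp(G)\ge n$, the algorithm has expected approximation ratio $1+O(d^{-cg/4})$ on $d$-regular graphs of girth at least $g$.

The proof also shows that these graphs can be partitioned into $O(d^{-cg/4}n)$ paths. This has a consequence for edge colouring. If a cubic graph is partitioned into $k$ paths, then its other edges form a matching after at most $2k$ deletions. So by \ref{T1}, every cubic graph of girth at least $g$ becomes 3-edge-colourable after deleting $O(2^{-g/68}n)$ edges.

We leave the best exponent open. The Moore bound suggests that $\sigma(d,g)$ may be at most $(d-1)^{-(1/2-o(1))g}$ as $g\to\infty$.

\begin{thebibliography}{99}

\bibitem{BSSS} S.~Boyd, R.~Sitters, S.~van der Ster, and L.~Stougie, The traveling salesman problem on cubic and subcubic graphs, \emph{Math. Program.} 144 (2014), 227--245.

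\bibitem{C} N.~Christofides, Worst-case analysis of a new heuristic for the travelling salesman problem, technical report, Carnegie Mellon University, 1976.

\bibitem{CDGHMM} M.~Christoph, N.~Dragani\'c, A.~Gir\~ao, E.~Hurley, L.~Michel, and A.~M\"uyesser, New bounds for linear arboricity and related problems, arXiv:2507.20500.

\bibitem{DKM} Z.~Dvo\v r\'ak, D.~Kr\'al', and B.~Mohar, Graphic TSP in cubic graphs, \emph{STACS} 2017.

\bibitem{ES} P.~Erd\H{o}s and H.~Sachs, Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl, \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 12 (1963), 251--257.

\bibitem{FRS} U.~Feige, R.~Ravi, and M.~Singh, Short tours through large linear forests, \emph{IPCO} 2014.

\bibitem{FHR} H.~L.~Fu, K.~C.~Huang, and C.~A.~Rodger, Connectivity of cages, \emph{J. Graph Theory} 24 (1997), 187--191.

\bibitem{Ga} H.~N.~Gabow, Using Euler partitions to edge color bipartite multigraphs, \emph{Internat. J. Comput. Inform. Sci.} 5 (1976), 345--355.

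\bibitem{GST} S.~Gupta, M.~Sohrabi, and L.~Tun\c{c}el, Approximating graphic TSP by b-matchings, arXiv:2611.13585.

\bibitem{HKP} M.~Ha\'n\'ckowiak, M.~Karo\'nski, and A.~Panconesi, On the distributed complexity of computing maximal matchings, \emph{SIAM J. Discrete Math.} 15 (2001), 41--57.

\bibitem{KKO} A.~R.~Karlin, N.~Klein, and S.~Oveis Gharan, A (slightly) improved approximation algorithm for metric TSP, \emph{STOC} 2021, 32--45.

\bibitem{LW} J.~Lauer and N.~Wormald, Large independent sets in regular graphs of large girth, \emph{J. Combin. Theory Ser. B} 97 (2007), 999--1009.

\bibitem{LP} L.~Lov\'asz and M.~D.~Plummer, \emph{Matching Theory}, North-Holland, 1986.

\bibitem{MS} T.~M\"omke and O.~Svensson, Removing and adding edges for the traveling salesman problem, \emph{J. ACM} 63 (2016), Article 2.

\bibitem{Sc} A.~Schrijver, Bounds on the number of Eulerian orientations, \emph{Combinatorica} 3 (1983), 375--380.

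\bibitem{SV} A.~Seb\H{o} and J.~Vygen, Shorter tours by nicer ears, \emph{Combinatorica} 34 (2014), 597--629.

\bibitem{Se} A.~I.~Serdyukov, O nekotorykh ekstremal'nykh obkhodakh v grafakh, \emph{Upravlyayemyye sistemy} 17 (1978), 76--79.

\bibitem{V} N.~K.~Vishnoi, A permanent approach to the traveling salesman problem, \emph{FOCS} 2012.

\bibitem{WYY} M.~C.~Wigal, Y.~Yoo, and X.~Yu, Approximating TSP walks in subcubic graphs, \emph{J. Combin. Theory Ser. B} 158 (2023), 70--104; corrected version at arXiv:2112.06278.

\end{thebibliography}

\end{document}
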